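\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\BQ{{\mathbb Q}}
\def\BV{{\mathbb V}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title[Flat covers and large cardinals]
{Flat covers, varieties, and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the varieties of algebras in which every algebra has a
flat cover, assuming a proper class of strongly compact cardinals.
They are the varieties in which the colimit of every
semi-cosimplicial diagram of flat algebras is flat.

Large cardinals cannot be avoided here.  Semilattices satisfy the
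colimit condition, and we prove that all semilattices have flat covers
if and only if there is a proper class of weakly compact cardinals.

As an application, if the weakly compact cardinals are bounded, then
rings are the only commutative semirings over which all semimodules
have flat covers.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

{\bf Flat covers. }
Let $\BV$ be a variety in the sense of universal algebra.  An algebra
in $\BV$ is {\em flat} if it is a directed colimit of finitely
generated free algebras.  For modules, this agrees with the usual
notion by the Govorov--Lazard theorem.

A {\em flat precover} of an algebra $X$ is a homomorphism $\pi : P
\rightarrow X$, with $P$ flat, through which all homomorphisms from
flat algebras to $X$ factor.  It is a {\em flat cover} if every
endomorphism $\varphi$ of $P$ with $\pi\varphi = \pi$ is bijective.

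Enochs conjectured in \cite{Enochs} that all modules have flat covers,
and this was proved by Bican, El Bashir, and Enochs in \cite{BBE}.
Rosick\'y \cite{Rosicky} carried the question over to varieties.
Kruml \cite{Kruml} then found a necessary condition for the existence
of flat covers in terms of cosimplicial objects.  He used it to show
that they can fail to exist for semigroups, for monoids, and in a
variety of unary algebras.

This leaves the problem of deciding which varieties do have flat
covers.  It is recorded as open by Bailey and Renshaw \cite{BR} and by
Cox \cite{Cox} even for varieties of monoid acts, where our flat
algebras are called strongly flat.

{\bf Semi-cosimplicial diagrams. }
A semi-cosimplicial diagram is a covariant functor on the category of
non-empty finite ordinals and strictly increasing maps.  We use
Kruml's idea in the form of the following condition on $\BV$.
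\begin{itemize}
  \item[(K)]  The colimit of every semi-cosimplicial diagram of flat
              algebras is flat.
\end{itemize}
Our first main result is that this is the only obstruction.  If there
is a proper class of strongly compact cardinals, then all algebras in
$\BV$ have flat covers if and only if $\BV$ satisfies (K); see Theorem
\ref{thm:criterion}.

The proof collapses a flat algebra over $X$ as far as possible and
then bounds the size of what remains.  For modules, this is the method
of \cite[thms.\ 5 and 6]{BBE} and of Holm and J\o rgensen
\cite[prop.\ 2.3]{HJ}, where the collapsing is done by dividing by
pure submodules.  Here it is done by semi-cosimplicial colimits.

{\bf Semilattices. }
The theorem for modules needs no large cardinals, so one might expect
that they can be removed from Theorem \ref{thm:criterion}.  They
cannot.  The variety of join-semilattices with zero, whose flat
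algebras are the distributive semilattices, satisfies (K).  Our second
main result is that all semilattices have flat covers if and only if
there is a proper class of weakly compact cardinals; see Theorem
\ref{thm:semilattices}.

So the statement that (K) characterizes the varieties with flat covers
follows from a proper class of strongly compact cardinals and implies
a proper class of weakly compact ones.  We determine the exact
strength for semilattices, but not for all varieties at once.

{\bf Applications. }
There is a semilattice of cardinality at most $2^{2^{\aleph_1}}$ which
has a flat cover if and only if a weakly compact cardinal exists.  The
cover is then at least as large as the first such cardinal (Example
\ref{exa:one}).  We also show that if a commutative semiring is not a
ring, then the existence of flat covers for all its semimodules
implies a proper class of weakly compact cardinals (Theorem
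\ref{thm:semirings}).

{\bf Notation. }
We work in ZFC and state all further hypotheses.  The variety $\BV$ is
one-sorted and finitary, and $|\BV|$ is the number of its operation
symbols plus $\aleph_0$.  The empty algebra is allowed when there are
no constants.

An {\em $X$-algebra} is an algebra with a homomorphism to $X$, and an
{\em $X$-map} is a homomorphism which commutes with the given
homomorphisms to $X$.  Our reference for set theory is \cite{Jech}.

\section{Incompressible algebras}
\label{sec:incompressible}

This preliminary section reduces the existence of flat covers to a
bound on cardinalities.

\begin{Remark}
\label{rmk:flat}
It is standard that $F$ is flat if and only if each homomorphism from
a finitely presented algebra to $F$ factors through a finitely
generated free algebra.  In terms of equations, this says the
following.  If $\bar{a}$ is a solution in $F$ of a finite system of
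equations $\Phi(\bar{x})$, then $\bar{a} = \bar{t}(\bar{b})$ for a
tuple $\bar{b}$ in $F$ and terms $\bar{t}(\bar{y})$ which solve $\Phi$
in the free algebra on $\bar{y}$.  We need three consequences.
\begin{enumerate}

  \item  Directed colimits, coproducts, and retracts of flat algebras
         are flat.

  \item  If $\kappa \geq |\BV|$, then each subset of cardinality $\leq
         \kappa$ of a flat algebra is contained in a flat subalgebra
         of cardinality $\leq \kappa$.  To see this, close the subset
         under the operations and under a choice of the tuples
         $\bar{b}$.

  \item  An ultraproduct of non-empty flat algebras by a
         $|\BV|^+$-complete ultrafilter is flat.  Indeed, there are at
         most $|\BV|$ choices of $\bar{t}(\bar{y})$, so one choice
         works in almost all factors.

\end{enumerate}
\end{Remark}

\begin{Definition}
A flat $X$-algebra is {\em incompressible} if each $X$-map from it to
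a flat $X$-algebra is injective.
\end{Definition}

\begin{Lemma}
\label{lem:collapse}
Each flat $X$-algebra $F$ has an $X$-map to an incompressible one.
\end{Lemma}

\begin{proof}
List the pairs of elements of $F$ as $(a_{\alpha},b_{\alpha})$ for
$\alpha < \nu$.  We construct a chain of flat $X$-algebras
$F_{\alpha}$ for $\alpha \leq \nu$, starting with $F_0 = F$ and taking
colimits at limit ordinals.  If some $X$-map from $F_{\alpha}$ to a
flat $X$-algebra identifies the images of $a_{\alpha}$ and
$b_{\alpha}$, then let $F_{\alpha} \rightarrow F_{\alpha+1}$ be such a
map.  Otherwise, let it be the identity.

Set $F^{\sharp} = F_{\nu}$.  Each $X$-map from $F^{\sharp}$ to a flat
$X$-algebra is injective on the image of $F$.  Hence the colimit of
\[
  F \rightarrow F^{\sharp} \rightarrow F^{\sharp\sharp}
    \rightarrow \cdots
\]
is incompressible.
\end{proof}

The passage from precovers to covers in the next proposition is due to
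Enochs \cite{Enochs} for modules and to Rosick\'y \cite{Rosicky} in
general.  We include a proof.

\begin{Proposition}
\label{pro:bound}
Let $\nu$ be a cardinal such that each flat $X$-algebra has an $X$-map
to a flat $X$-algebra of cardinality $\leq \nu$.  Then $X$ has a flat
cover of cardinality $\leq \nu$.
\end{Proposition}

\begin{proof}
Take the coproduct of a set of representatives of the flat
$X$-algebras of cardinality $\leq \nu$, and map it to an
incompressible $P$ by Lemma \ref{lem:collapse}.  Then $P \rightarrow
X$ is a flat precover.  Incompressibility shows that $|P| \leq \nu$
and that all $X$-maps $P \rightarrow P$ are injective.

Suppose that an $X$-map $\varphi : P \rightarrow P$ is not surjective,
and set $\gamma = (|P| + \aleph_0)^+$.  Construct a chain
$(P_{\alpha})_{\alpha \leq \gamma}$ of copies of $P$ as follows.  The
map $P_{\alpha} \rightarrow P_{\alpha+1}$ is $\varphi$.  At a limit
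ordinal $\beta$, the colimit of the earlier terms is a flat
$X$-algebra, and we choose an $X$-map from it to $P_{\beta} = P$.  All
maps in the chain are injective, so the images of the $P_{\alpha}$ in
$P_{\gamma}$ are strictly increasing.  This contradicts $|P| <
\gamma$.
\end{proof}

\section{Semi-cosimplicial diagrams}
\label{sec:criterion}

This section shows that condition (K) is necessary for the existence
of flat covers, and that it is sufficient in the presence of strongly
compact cardinals (Theorem \ref{thm:criterion}).

\begin{Definition}
\label{def:diagram}
Write $n = \{ 0, \ldots, n-1 \}$.  A {\em semi-cosimplicial diagram}
$A$ consists of algebras $A_n$ for $n \geq 1$, and homomorphisms $A(i)
: A_m \rightarrow A_n$ depending functorially on the strictly
increasing maps $i : m \rightarrow n$.

If $L$ is an infinite linearly ordered set, then $A(L)$ is the
directed colimit of the algebras $A_{|s|}$, where $s$ runs through the
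non-empty finite subsets of $L$.  The transition maps are induced by
the inclusions.  If the $A_n$ are flat, then so is $A(L)$.
\end{Definition}

We identify a finite subset $s$ of $L$ with its increasing enumeration
$|s| \rightarrow L$.  The following lemma is the combinatorial part of
Morley's method for omitting types \cite{Morley}.

\begin{Lemma}
\label{lem:Morley}
Let $\mu$ be an infinite cardinal, and let $c$ colour the non-empty
finite subsets of $\beth_{\mu^+}$ with at most $\mu$ colours.  Then
there are colours $c_1, c_2, \ldots$ and sets $s_1, s_2, \ldots$ with
$|s_n| = n$, such that $c(t) = c_{|t|}$ for each non-empty subset $t$
of any $s_n$.
\end{Lemma}

\begin{proof}
We choose the colours recursively, maintaining the following property.
For each $\alpha < \mu^+$, there is a set of cardinality $\geq
\beth_{\alpha}$ whose $m$-element subsets have colour $c_m$ for $1
\leq m \leq n$.  This is trivial for $n = 0$.

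Suppose that it holds for $n$, and let $\mu \leq \alpha < \mu^+$.
Take such a set of cardinality $\geq \beth_{\alpha+n+1}$.  The
Erd\H{o}s--Rado theorem
\[
  \exp_n(\nu)^+ \rightarrow (\nu^+)^{n+1}_{\nu},
\]
applied with $\nu = \beth_{\alpha}$, gives a subset of cardinality
$\geq \beth_{\alpha}$ whose $(n+1)$-element subsets all have one
colour $d_{\alpha}$.  Let $c_{n+1}$ be a colour which equals
$d_{\alpha}$ for cofinally many $\alpha$.
\end{proof}

The next proposition is a form of Kruml's necessary condition
\cite{Kruml}.

\begin{Proposition}
\label{pro:necessary}
Let $X$ be the colimit of a semi-cosimplicial diagram $A$ of flat
algebras.  If $X$ has a flat precover, then $X$ is flat.
\end{Proposition}

\begin{proof}
Let $\pi : P \rightarrow X$ be a flat precover.  Choose an infinite
cardinal $\mu$ which bounds the number of homomorphisms $A_n
\rightarrow P$ for all $n$, and set $\theta = \beth_{\mu^+}$.  The
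canonical map $A(\theta) \rightarrow X$ lifts through $\pi$.  So we
get homomorphisms $h_s : A_{|s|} \rightarrow P$ for the non-empty
finite $s \subseteq \theta$.  They lift the canonical maps to $X$ and
satisfy $h_s \circ A(i) = h_{s \circ i}$.

Apply Lemma \ref{lem:Morley} to the colouring $s \mapsto (|s|,h_s)$,
and set $h_n = h_{s_n}$.  For $i : m \rightarrow n$ we have
\[
  h_n \circ A(i) = h_{s_n \circ i} = h_m.
\]
The $h_n$ therefore induce a homomorphism $X \rightarrow P$, which is
a section of $\pi$.  So $X$ is a retract of a flat algebra.
\end{proof}

Recall that an uncountable regular cardinal $\kappa$ is {\em strongly
compact} if each $\kappa$-complete filter extends to a
$\kappa$-complete ultrafilter.  We use this only in the following
lemma.  Its proof is a familiar ultraproduct argument; compare
\cite{Boney}.

\begin{Lemma}
\label{lem:local}
Let $\kappa > |X| + |\BV|$ be strongly compact, and let $a \neq b$ be
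elements of an incompressible $X$-algebra $F$.  Then $a$ and $b$ lie
in a subalgebra $W$ with $|W| < \kappa$, such that no $X$-map from $W$
to a flat $X$-algebra identifies them.
\end{Lemma}

\begin{proof}
Let $J$ be the set of subalgebras of cardinality $< \kappa$ which
contain $a$ and $b$.  Suppose that each $W$ in $J$ has an $X$-map $h_W
: W \rightarrow F_W$ with $F_W$ flat and $h_W(a) = h_W(b)$.

The sets $\{\, W \in J \,|\, d \in W \,\}$ for $d$ in $F$ generate a
$\kappa$-complete filter.  Extend it to a $\kappa$-complete
ultrafilter, and let $F^*$ be the corresponding ultraproduct of the
$F_W$.  It is flat by Remark \ref{rmk:flat}(3).  It is an $X$-algebra
because each function $J \rightarrow X$ is constant almost everywhere.
Now $d \mapsto [(h_W(d))_W]$ is an $X$-map $F \rightarrow F^*$ which
identifies $a$ and $b$, a contradiction.
\end{proof}

\begin{Proposition}
\label{pro:sufficient}
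Suppose that $\BV$ satisfies {\rm (K)} and that $\kappa > |X| + |\BV|$
is strongly compact.  Then each incompressible $X$-algebra has
cardinality less than $\theta = \beth_{(2^{\kappa})^+}$.
\end{Proposition}

\begin{proof}
Suppose that $f : F \rightarrow X$ is incompressible and that
$a_{\alpha}$, for $\alpha < \theta$, are distinct elements of $F$.
For $\alpha < \beta$, let $W_{\alpha\beta}$ be a subalgebra as in
Lemma \ref{lem:local} for the pair $a_{\alpha}, a_{\beta}$.

Use Remark \ref{rmk:flat}(2) and recursion on $|s|$ to choose a flat
subalgebra $F_s \subseteq F$ of cardinality $\leq \kappa$ for each
non-empty finite $s \subseteq \theta$, such that
\[
  a_{\alpha} \in F_{\{\alpha\}}, \qquad
  W_{\alpha\beta} \subseteq F_{\{\alpha,\beta\}}, \qquad
  F_t \subseteq F_s \;\; \mbox{for} \;\; t \subseteq s.
\]
Choose surjections $e_s : \kappa \rightarrow F_s$ with
$e_{\{\alpha\}}(0) = a_{\alpha}$.

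Let $T_n$ be the free algebra on symbols $z_{u,\xi}$, where $u$ is a
non-empty subset of $n$ and $\xi < \kappa$.  These algebras form a
semi-cosimplicial diagram, with $T(i)(z_{u,\xi}) = z_{i[u],\xi}$.  For
$|s| = n$ there is a surjective homomorphism
\[
  \varepsilon_s : T_n \rightarrow F_s, \qquad
  z_{u,\xi} \mapsto e_{s[u]}(\xi),
\]
and we have $\varepsilon_s \circ T(i) = \varepsilon_{s \circ i}$.

Colour $s$ by the pair consisting of the kernel congruence of
$\varepsilon_s$ and the homomorphism $f\varepsilon_s$.  There are at
most $2^{\kappa}$ colours, so Lemma \ref{lem:Morley} gives colours
$(\rho_n,f_n)$ and sets $s_n$.  For $i : m \rightarrow n$, the set
$s_n \circ i$ has colour $(\rho_m,f_m)$.  This means that $\rho_m$ is
the inverse image of $\rho_n$ under $T(i)$, and that $f_m = f_n \circ
T(i)$.  Hence the algebras
\[
  A_n = T_n/\rho_n \cong F_{s_n}
\]
form a semi-cosimplicial diagram of flat $X$-algebras and $X$-maps.
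Its colimit $C$ is a flat $X$-algebra by (K).

The classes of $z_{\{0\},0}$ and $z_{\{1\},0}$ in $A_2$ are images of
the same element of $A_1$, so they become equal in $C$.  Writing $s_2
= \{ \alpha,\beta \}$, we get an $X$-map
\[
  W_{\alpha\beta} \subseteq F_{s_2} \cong A_2 \rightarrow C
\]
which identifies $a_{\alpha}$ and $a_{\beta}$.  This contradicts the
choice of $W_{\alpha\beta}$.
\end{proof}

\begin{Theorem}
\label{thm:criterion}
Assume that there is a proper class of strongly compact cardinals.
Then the following conditions on a variety $\BV$ are equivalent.
\begin{enumerate}

  \item  Each algebra in $\BV$ has a flat cover.

  \item  Each algebra in $\BV$ has a flat precover.

  \item  $\BV$ satisfies {\rm (K)}.

\end{enumerate}
The implications {\rm (1)} $\Rightarrow$ {\rm (2)} $\Rightarrow$ {\rm
(3)} hold without the assumption.
\end{Theorem}

\begin{proof}
It is clear that (1) implies (2), and (2) implies (3) by Proposition
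\ref{pro:necessary}.  If (3) holds, then Lemma \ref{lem:collapse} and
Proposition \ref{pro:sufficient} verify the hypothesis of Proposition
\ref{pro:bound} for each $X$.  This gives (1).
\end{proof}

\begin{Example}
Let $A_n$ be the free monoid on the $n-1$ gaps between consecutive
elements of $n$.  An increasing map sends a gap to the ordered product
of the gaps into which it is subdivided.  The colimit is $\langle\, t
\,|\, t^2 = t \,\rangle$.  It is not flat, since $1$ is the only
idempotent of a flat monoid.  This recovers Kruml's result that
monoids need not have flat covers.
\end{Example}

\section{Semilattices and the tree property}
\label{sec:tree}

This section shows that semilattices satisfy (K), and that a
semilattice has a flat cover as soon as there is a weakly compact
cardinal above its cardinality.

A {\em semilattice} is a join-semilattice with $0$, and homomorphisms
preserve $\vee$ and $0$.  It is {\em distributive} if $d \leq e_1 \vee
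e_2$ implies $d = d_1 \vee d_2$ for some $d_1 \leq e_1$ and $d_2 \leq
e_2$.  The same then holds for all finite joins.  The finitely
generated free semilattices are the finite Boolean ones, and their
directed colimits are precisely the distributive semilattices; see
\cite{GW}.  So flat means distributive in this variety.

\begin{Proposition}
\label{pro:K}
The variety of semilattices satisfies {\rm (K)}.
\end{Proposition}

\begin{proof}
Let $A$ be a semi-cosimplicial diagram of distributive semilattices.
The group $G$ of order automorphisms of $\BQ$ acts on the distributive
semilattice $D = A(\BQ)$.  Since $G$ is transitive on the $n$-element
subsets of $\BQ$ for each $n$, cocones on $A$ are the same as
$G$-invariant homomorphisms out of $D$.

Write $d \preceq e$ if $d \leq g_1e \vee \cdots \vee g_ne$ for some
$g_1, \ldots, g_n$ in $G$.  This is a preorder which contains $\leq$
and is compatible with joins.  The associated quotient $C$ is a
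semilattice ordered by $\preceq$, and $D \rightarrow C$ is the
universal $G$-invariant homomorphism.  So $C$ is the colimit of $A$.

If $d \preceq e_1 \vee e_2$, then $d \leq \bigvee_j g_je_1 \vee
\bigvee_j g_je_2$ for suitable $g_j$.  Distributivity of $D$ gives $d
= d_1 \vee d_2$ with $d_1 \preceq e_1$ and $d_2 \preceq e_2$.  Hence
$C$ is distributive.
\end{proof}

An uncountable cardinal $\kappa$ is {\em weakly compact} if each
colouring $[\kappa]^2 \rightarrow 2$ has a homogeneous set of
cardinality $\kappa$.  Equivalently, $\kappa$ is inaccessible, and
each tree of height $\kappa$ whose levels have cardinality $< \kappa$
has a branch of length $\kappa$; see \cite[chp.\ 9]{Jech}.

The congruences in the next proof are analogous to the successive
approximations to bisimilarity in the theory of coalgebras; see
\cite{Worrell}.

\begin{Proposition}
\label{pro:tree}
Let $X$ be a semilattice and let $\kappa > |X|$ be weakly compact.
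Then $X$ has a flat cover of cardinality $\leq 2^{\kappa}$.
\end{Proposition}

\begin{proof}
Let $f : D \rightarrow X$ be a homomorphism with $D$ distributive.  By
Proposition \ref{pro:bound}, it is enough to factor $f$ through a
distributive semilattice of cardinality $\leq 2^{\kappa}$.

First, if $u_1 \vee u_2 = d_1 \vee d_2$ in $D$, then there are
elements $w_{ij}$ with
\[
  u_i = w_{i1} \vee w_{i2}, \qquad d_j = w_{1j} \vee w_{2j}.
\]
To get them, split each $u_i$ along $d_1,d_2$, split each $d_j$ along
$u_1,u_2$, and join the corresponding pieces.

We define a decreasing sequence of congruences $\rho_{\gamma}$ on $D$
for $\gamma < \kappa$, writing $D_{\gamma} = D/\rho_{\gamma}$ and
$[d]_{\gamma}$ for the class of $d$.  Let $\rho_0$ be the kernel of
$f$, and take intersections at limit ordinals.  Given $\rho_{\gamma}$,
set
\[
  \Sigma_{\gamma}(d)
  = \{\, ([u_1]_{\gamma},[u_2]_{\gamma}) \,|\, u_1 \vee u_2 = d \,\},
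\]
and let $\rho_{\gamma+1}$ identify the elements on which
$\Sigma_{\gamma}$ agrees.  By the previous paragraph,
$\Sigma_{\gamma}(d_1 \vee d_2)$ consists of the joins of a pair in
$\Sigma_{\gamma}(d_1)$ with a pair in $\Sigma_{\gamma}(d_2)$.  So
$\rho_{\gamma+1}$ is a congruence.  It is contained in $\rho_{\gamma}$
because $\Sigma_{\gamma}(d)$ determines $[d]_{\gamma}$.

Since $\kappa$ is inaccessible, induction gives $|D_{\gamma}| <
\kappa$.  The inverse limit $\widehat{D}$ of the $D_{\gamma}$ has
cardinality $\leq 2^{\kappa}$, and $f$ factors through it.

To see that $\widehat{D}$ is distributive, let $x \leq y \vee z$ in
$\widehat{D}$ and set
\[
  T_{\gamma}
  = \{\, (u,v) \in D_{\gamma} \times D_{\gamma} \,|\,
         u \vee v = x_{\gamma},\; u \leq y_{\gamma},\;
         v \leq z_{\gamma} \,\}.
\]
Choose representatives $d, e_1, e_2$ in $D$ of $x_{\gamma+1},
y_{\gamma+1}, z_{\gamma+1}$.  Then
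\[
  \Sigma_{\gamma}(d \vee e_1 \vee e_2) = \Sigma_{\gamma}(e_1 \vee e_2),
\]
so $d \vee e_1 \vee e_2 = c_1 \vee c_2$ with $[c_i]_{\gamma} =
[e_i]_{\gamma}$.  Write $d = d_1 \vee d_2$ with $d_i \leq c_i$.  The
pair $([d_1]_{\gamma},[d_2]_{\gamma})$ is in $T_{\gamma}$.

The $T_{\gamma}$ are thus the non-empty levels of a tree of height
$\kappa$, ordered by the projections.  A branch of length $\kappa$
gives $u \leq y$ and $v \leq z$ in $\widehat{D}$ with $u \vee v = x$.
\end{proof}

\section{A semilattice of types}
\label{sec:types}

This section constructs a semilattice $X_{\lambda}$ for each
uncountable cardinal $\lambda$, and shows that a flat precover of
$X_{\lambda}$ yields a weakly compact cardinal above $\lambda$
(Theorem \ref{thm:lower}).

Consider the first order language with a relation $\in$ and a constant
for each ordinal $\alpha \leq \lambda$.  For a regular cardinal
$\theta > \lambda$, the set $H_{\theta}$ of sets of hereditary
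cardinality $< \theta$ is a structure for this language.  We use
variables $x_{k,j}$ for $k,j \geq 1$.

\begin{Definition}
A {\em word} in $H_{\theta}$ is a finite, possibly empty, sequence of
{\em blocks}.  A block is a non-empty finite sequence of elements of
$H_{\theta}$.  A word assigns the $j$'th entry of its $k$'th block to
the variable $x_{k,j}$, when that entry exists.

The {\em type} of a word consists of the list of lengths of its
blocks, together with the set of all formulas in the assigned
variables which it satisfies.  If a word is extended by one block,
then the new type is called a {\em child} of the old one.  The {\em
restriction} of a type to a set $I$ of its variables is the set of its
formulas with free variables in $I$.
\end{Definition}

Even when $\theta$ is allowed to vary, there are at most $2^{\lambda}$
types.

\begin{Definition}
Let $X_{\lambda}$ consist of the sets $C$ of types and variables which
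satisfy the following conditions.
\begin{itemize}

  \item[(X1)]  Each type in $C$ has a child in $C$.

  \item[(X2)]  Let $I$ be a finite set of variables disjoint from $C$.
               Then the types in $C$ whose variables include $I$ have
               only finitely many restrictions to $I$.

\end{itemize}
Both conditions hold for the empty set and are preserved by binary
unions.  So $X_{\lambda}$ is a semilattice under union, and
$|X_{\lambda}| \leq 2^{2^{\lambda}}$.
\end{Definition}

Fix a regular $\theta > \lambda$, and let $W$ be the set of words in
$H_{\theta}$.  For a variable $x$, an integer $k \geq 1$, and $b$ in
$H_{\theta}$, define subsets of $W$ by
\begin{align*}
  R(x,b) & = \{\, w \,|\, \mbox{$w$ assigns $b$ to $x$} \,\}, \\
  N(k,b) & = \{\, w \,|\, \mbox{$w$ has no $k$'th block, or its $k$'th
                               block contains $b$} \,\}.
\end{align*}
Let $B$ be the Boolean algebra of subsets of $W$ which they generate.
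For finite tuples, write $R(\bar{x},\bar{a}) = \bigcap_i R(x_i,a_i)$.
For empty tuples this is $W$.

For $e$ in $B$, let $f(e)$ consist of the types of the words in $e$,
and of the variables which take infinitely many values on $e$.

\begin{Lemma}
The map $f$ is a semilattice homomorphism $B \rightarrow
X_{\lambda}$.
\end{Lemma}

\begin{proof}
It is clear that $f$ preserves finite unions.  If $I$ is disjoint from
$f(e)$, then the words in $e$ assign only finitely many tuples to $I$.
This proves (X2).

For (X1), write $e$ as a Boolean combination of finitely many sets
$R(x_{k,j},b)$ and $N(k,b)$.  Let $E$ be the set of elements $b$ which
occur, let $J \geq 1$ bound the indices $j$ which occur, and pick $b_0
\notin E$.  Form a block from $J$ copies of $b_0$ followed by the
elements of $E$.  Appending this block to a word does not change its
membership in any of the finitely many sets.  So each word in $e$ has
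an extension by one block in $e$.
\end{proof}

Until Theorem \ref{thm:lower}, suppose that $f$ has a factorization
\[
  B \stackrel{g}{\longrightarrow} P
    \stackrel{\pi}{\longrightarrow} X_{\lambda}
\]
with $P$ distributive.  The homomorphism $g$ need not preserve
intersections.  We will show that it must nevertheless distinguish
many of the sets $R(x,b)$.  It is convenient to borrow the language of
forcing.

\begin{Definition}
A {\em condition} is a pair $q = (p,\tau)$, where $p \leq g(W)$ in $P$
and $\tau$ is a type in $\pi(p)$.  A condition $r = (p',\tau')$ {\em
extends} $q$, written $r \leq q$, if $p' \leq p$ and $\tau'$ is
obtained from $\tau$ by passing to a child zero or more times.  We
write $q \Vdash \phi$ if the formula $\phi$ belongs to $\tau$.

A variable of $\tau$ is {\em fixed} in $q$ if it is not in $\pi(p)$.
A {\em term} of $q$ is given by a formula, with fixed variables as
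parameters, which has a unique solution according to $\tau$.

A tuple $\bar{x}$ of variables of $\tau$ is {\em $\bar{a}$-like} in
$q$ if $p \leq g(R(\bar{x},\bar{a}))$.
\end{Definition}

Conditions exist; take $g(W)$ and the type of the empty word.  The
type of any condition belongs to $f(W)$, so it is realized in
$H_{\theta}$.  The relation $\Vdash$, fixed variables, terms, and
likeness all persist in extensions, and likeness passes to subtuples.

If $\bar{x}$ is $\bar{a}$-like in $q$, then $\pi(p) \subseteq
f(R(\bar{x},\bar{a}))$.  Consequently, the variables $\bar{x}$ are
fixed, and $q \Vdash \phi(\bar{x})$ if and only if $H_{\theta} \models
\phi(\bar{a})$.

The next lemma is the only place where distributivity is used.  Its
point is that the countable set is chosen before the extension $r$.

\begin{Lemma}
\label{lem:extension}
Let $\bar{x}$ be $\bar{a}$-like in $q$, where the tuples may be empty,
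and let $b$ be in $H_{\theta}$.  Let $I$ be the set of fixed variables
of $q$.  There is a countable set $V$ with the following property.

Each $r \leq q$ has an extension $r'$ with a variable $y$ such that
$(\bar{x},y)$ is $(\bar{a},b)$-like in $r'$, and such that $V$
contains the pair consisting of $y$ and the restriction of the type of
$r'$ to $I \cup \{ y \}$.
\end{Lemma}

\begin{proof}
Write $q = (p,\tau)$ and $e = R(\bar{x},\bar{a})$.  For each $k$, use
distributivity to choose
\[
  p = p_k \vee p_k', \qquad
  p_k \leq g(e \cap N(k,b)), \qquad
  p_k' \leq g(e \setminus N(k,b)).
\]
For $\ell \geq 1$, the set $e \cap N(k,b)$ is the union of the sets
$e_{kj} = e \cap R(x_{k,j},b)$ for $j \leq \ell$ and the remainder
\[
  e_{k\ell}' = (e \cap N(k,b)) \setminus
               (e_{k1} \cup \cdots \cup e_{k\ell}).
\]
No word in the remainder has a $k$'th block of length $\ell$.  Choose
\[
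  p_k = p_{k\ell 1} \vee \cdots \vee p_{k\ell\ell} \vee p_{k\ell}',
  \qquad p_{k\ell j} \leq g(e_{kj}),
  \qquad p_{k\ell}' \leq g(e_{k\ell}').
\]
The set $\pi(p_{k\ell j})$ is contained in $\pi(p) \cap f(e_{kj})$, so
it is disjoint from $I \cup \{ x_{k,j} \}$.  By (X2), those of its
types which have these variables have finitely many restrictions to
them.  Let $V$ consist of these restrictions, paired with $x_{k,j}$,
for all $k$, $\ell$, and $j \leq \ell$.

Now let $r = (s,\sigma)$ extend $q$, and let $\sigma$ have $k-1$
blocks.  Write $s = s_0 \vee s_0'$ with $s_0 \leq p_k$ and $s_0' \leq
p_k'$.  All types in $\pi(p_k')$ have at least $k$ blocks, so $\sigma$
is in $\pi(s_0)$.  By (X1), it has a child $\sigma'$ in $\pi(s_0)$.
Let $\ell$ be the length of the $k$'th block of $\sigma'$, and write
\[
  s_0 = s_1 \vee \cdots \vee s_{\ell} \vee s',
  \qquad s_j \leq p_{k\ell j}, \qquad s' \leq p_{k\ell}'.
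\]
The type $\sigma'$ is not in $f(e_{k\ell}')$, so it is in $\pi(s_j)$
for some $j$ with $1 \leq j \leq \ell$.  Take $r' = (s_j,\sigma')$ and
$y = x_{k,j}$.
\end{proof}

We will often use the lemma without mention, to extend a condition by
variables which are like given elements.

\begin{Definition}
Let $\delta < \theta$ be an ordinal.
\begin{enumerate}

  \item  It is {\em rigid} if $q \Vdash x = y$ whenever $x$ and $y$
         are both $\delta$-like in a condition $q$.

  \item  It is {\em full} if the following holds.  Whenever $x$ is
         $\delta$-like in $q$ and $t$ is a term with $q \Vdash t \in
         x$, there are $r \leq q$, an ordinal $\beta < \delta$, and a
         variable $y$ which is $\beta$-like in $r$, such that $r
         \Vdash t = y$.

\end{enumerate}
\end{Definition}

\begin{Lemma}
\label{lem:transfer}
Let $\bar{x}$ be $\bar{a}$-like and let $y$ be $\beta$-like in $q$,
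where $\beta$ is rigid.  If $H_{\theta} \models \phi(\bar{a},\beta)$,
then $q \Vdash \phi(\bar{x},y)$.
\end{Lemma}

\begin{proof}
Take $r \leq q$ in which $(\bar{x},y')$ is $(\bar{a},\beta)$-like for
some $y'$.  Then $r \Vdash \phi(\bar{x},y')$ and $r \Vdash y = y'$, so
$r \Vdash \phi(\bar{x},y)$.  The types of $q$ and $r$ agree on the
variables of $q$.
\end{proof}

The following induction is in the tradition of Hanf's incompactness
arguments \cite{Hanf}.  Step 2 is Kurepa's argument for finding a
branch in a tree with narrow levels.

\begin{Proposition}
\label{pro:rigid}
Suppose that there is no weakly compact cardinal $\kappa$ with
$\lambda < \kappa < \theta$.  Then each ordinal $\delta < \theta$ is
full and rigid.
\end{Proposition}

\begin{proof}
Assume that all ordinals below $\delta$ are full and rigid.

It is enough to show that $\delta$ is full.  Indeed, suppose that
$\delta$ is full, that $x$ and $x'$ are $\delta$-like in $q$, and that
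$q \Vdash x' < x$.  Then $r \Vdash x' = y$ for some $r \leq q$ and
some $\beta$-like $y$ with $\beta < \delta$.  But Lemma
\ref{lem:transfer} gives $r \Vdash y < x'$.  So $\delta$ is rigid.

If $\delta \leq \lambda$, then $\delta$ is full.  In this case, a term
$t$ as in the definition satisfies $q \Vdash t = \beta$ for one of the
constants $\beta < \delta$, because the type of $q$ is realized in
$H_{\theta}$.  It only remains to add a $\beta$-like variable.

So let $\delta > \lambda$, and suppose that $q$, $x$, and $t$ witness
that $\delta$ is not full.  They remain a witness when $q$ is replaced
by an extension.  We have
\begin{equation}
\tag{$*$}
  r \Vdash y < t \quad
  \mbox{if $r \leq q$ and $y$ is $\beta$-like in $r$ for some
        $\beta < \delta$.}
\end{equation}
Namely, $r \Vdash t = y$ is excluded by the choice of $q$, and so is
$r \Vdash t < y$ because $\beta$ is full.

{\em Case 1: $\delta$ is not a regular cardinal. }
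Choose $\mu < \delta$ and $h : \mu \rightarrow \delta$ such that each
$\beta < \delta$ satisfies $\beta \leq h(\xi)$ for some $\xi$.  Extend
$q$ so that $(x,z,m)$ is $(\delta,h,\mu)$-like.  Let $i$ be the term
for the least element of $m$ with $t \leq z(i)$.  Since $\mu$ is full,
there is an extension $r$ with $r \Vdash i = u$, where $u$ is
$\xi$-like for some $\xi < \mu$.  Extend $r$ so that $(z,y)$ is
$(h,h(\xi))$-like.  Lemma \ref{lem:transfer} gives $r \Vdash z(u) =
y$.  Hence $r \Vdash t \leq y$, contrary to $(*)$.

{\em Case 2: $\delta$ is a regular cardinal. }
Since $\delta$ is not weakly compact, there is a colouring $c :
[\delta]^2 \rightarrow 2$ without a homogeneous set of cardinality
$\delta$.  Extend $q$ so that $(x,z)$ is $(\delta,c)$-like.

Let $r \leq q$ and $\beta < \delta$.  Say that $r$ {\em decides
$\beta$ as $\epsilon$}, where $\epsilon$ is $0$ or $1$, if
\[
  r' \Vdash z(\{ u,t \}) = \epsilon
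\]
whenever $r' \leq r$ and $u$ is $\beta$-like in $r'$.  The expression
$z(\{ u,t \})$ is defined by $(*)$.  Decisions persist in extensions.
They are unique, since $\beta$-like variables can always be added.  If
$r$ already has a $\beta$-like variable, then it decides $\beta$
because $\beta$ is rigid.

For $Z \subseteq \delta$, let $\Pi(Z)$ be the set of functions $d : Z
\rightarrow 2$ for which a single condition $r \leq q$ decides each
$\beta$ in $Z$ as $d(\beta)$.

{\em Step 1.  If $|Z| \leq \aleph_1$, then each $r \leq q$ has an
extension which decides all elements of $Z$, and $\Pi(Z)$ is
countable. }

We can assume that there is a surjection $s : \omega_1 \rightarrow Z$.
Suppose that $y$ is $s$-like in a condition $r' \leq q$.  Let $i <
\omega_1$, and recall that $i$ is a constant of the language.  By
Lemma \ref{lem:transfer}, any $s(i)$-like variable in an extension of
$r'$ is equal to $y(i)$ according to that extension.  So $r'$ decides
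$s(i)$ as the value which its type gives to $z(\{ y(i),t \})$.

Thus $r'$ decides all elements of $Z$.  The decisions depend only on
$y$ and on the restriction of the type of $r'$ to $y$ and the fixed
variables of $q$.  Apply Lemma \ref{lem:extension} to $q$ with $b =
s$.  It shows that each $r \leq q$ has such an extension $r'$, for
which the resulting function $Z \rightarrow 2$ belongs to a countable
set independent of $r$.  As decisions persist, this set contains
$\Pi(Z)$.

In particular, restriction $\Pi(Z') \rightarrow \Pi(Z)$ is surjective
when $Z \subseteq Z'$ and $|Z'| \leq \aleph_1$.

{\em Step 2.  There are $q_0 \leq q$ and $d : \delta \rightarrow 2$
such that $q_0$ decides each $\beta < \delta$ as $d(\beta)$. }

We first find a countable $Z$ such that $\Pi(Z \cup \{ \beta \})
\rightarrow \Pi(Z)$ is injective for all $\beta < \delta$.  If there
were none, then we could choose $\beta_{\eta}$ for $\eta < \omega_1$
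so that, with $Z_{\alpha} = \{\, \beta_{\eta} \,|\, \eta < \alpha
\,\}$, none of the maps $\Pi(Z_{\alpha+1}) \rightarrow
\Pi(Z_{\alpha})$ is injective.  The set $\Pi(Z_{\omega_1})$ is
countable, so $\Pi(Z_{\omega_1}) \rightarrow \Pi(Z_{\alpha})$ is
injective for some $\alpha < \omega_1$.  This map factors through a
surjection onto $\Pi(Z_{\alpha+1})$, which is a contradiction.

Let $q_0 \leq q$ decide all elements of such a set $Z$.  For $\beta <
\delta$, the resulting element of $\Pi(Z)$ extends to a unique element
of $\Pi(Z \cup \{ \beta \})$.  Let $d(\beta)$ be its value at $\beta$.
Each extension of $q_0$ with a $\beta$-like variable decides $\beta$,
and it must decide it as $d(\beta)$.  So $q_0$ decides $\beta$ as
$d(\beta)$.

{\em Step 3.  For each $\gamma < \delta$ there is an $\alpha$ with
$\gamma \leq \alpha < \delta$, such that $c(\{ \beta,\alpha \}) =
d(\beta)$ for all $\beta < \gamma$. }

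Suppose that this fails for $\gamma$.  The failure is a first order
property of the tuple $(\delta,c,\gamma,d|_{\gamma})$ in $H_{\theta}$.
Take $r \leq q_0$ in which $(x,z,v,w)$ is like this tuple.  By $(*)$
we have $r \Vdash v < t < x$.  Hence there is a term $i$, defined as
the least witness, with
\[
  r \Vdash i \in v \;\;\mbox{and}\;\; z(\{ i,t \}) \neq w(i).
\]
Since $\gamma$ is full, we can extend $r$ so that $r \Vdash i = u$,
where $u$ is $\beta$-like for some $\beta < \gamma$.  Then $r \Vdash
w(u) = d(\beta)$ by Lemma \ref{lem:transfer}, while $r \Vdash z(\{ u,t
\}) = d(\beta)$ by Step 2.  This is a contradiction.

To finish Case 2, use Step 3 and the regularity of $\delta$ to choose
a strictly increasing sequence $(\alpha_{\xi})_{\xi < \delta}$ in
$\delta$ with
\[
  c(\{ \alpha_{\eta},\alpha_{\xi} \}) = d(\alpha_{\eta})
  \quad \mbox{for} \quad \eta < \xi.
\]
The function $d$ is constant on $\delta$ many members of the sequence.
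They form a homogeneous set for $c$, contrary to the choice of $c$.
\end{proof}

\begin{Theorem}
\label{thm:lower}
Let $\lambda$ be an uncountable cardinal, and let $\pi : P \rightarrow
X_{\lambda}$ be a homomorphism with $P$ distributive.  Suppose that
each semilattice homomorphism from a Boolean algebra to $X_{\lambda}$
factors through $\pi$.  Then there is a weakly compact cardinal
$\kappa$ with $\lambda < \kappa \leq |P|$.

In particular, this holds if $\pi$ is a flat precover.
\end{Theorem}

\begin{proof}
Set $\nu = |P| + \lambda$ and $\theta = (\nu^{\aleph_0})^+$.  Form $f
: B \rightarrow X_{\lambda}$ for this $\theta$, and factor it as $\pi
g$.  There are only countably many variables, so there are distinct
$\delta,\delta' < \theta$ such that
\[
  g(R(y,\delta)) = g(R(y,\delta'))
  \quad \mbox{for all variables $y$.}
\]
By Lemma \ref{lem:extension}, there is a condition $q$ in which some
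pair $(x,y)$ is $(\delta,\delta')$-like.  Then $q \Vdash x \neq y$,
although $x$ and $y$ are both $\delta$-like.  So $\delta$ is not
rigid.

Proposition \ref{pro:rigid} now gives a weakly compact $\kappa$ with
$\lambda < \kappa \leq \nu^{\aleph_0}$.  Since $\kappa$ is
inaccessible, it follows that $\kappa \leq \nu$, and hence that
$\kappa \leq |P|$.

The last statement holds because Boolean algebras are distributive
semilattices.
\end{proof}

\section{Applications}
\label{sec:applications}

This section draws the consequences for semilattices, for condition
(K), and for semirings.

\begin{Theorem}
\label{thm:semilattices}
The following conditions are equivalent.
\begin{enumerate}

  \item  Each semilattice has a flat cover.

  \item  Each semilattice has a flat precover.

  \item  There is a proper class of weakly compact cardinals.

\end{enumerate}
\end{Theorem}

\begin{proof}
It is clear that (1) implies (2).  Theorem \ref{thm:lower}, applied to
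every uncountable $\lambda$, shows that (2) implies (3).  Proposition
\ref{pro:tree} shows that (3) implies (1).
\end{proof}

\begin{Example}
\label{exa:one}
The semilattice $X_{\aleph_1}$ has cardinality at most
$2^{2^{\aleph_1}}$, which is below every weakly compact cardinal.  By
Proposition \ref{pro:tree} and Theorem \ref{thm:lower}, it has a flat
cover if and only if there is a weakly compact cardinal.  If $\kappa$
is the least one, then the cover $P$ satisfies
\[
  \kappa \leq |P| \leq 2^{\kappa}.
\]
\end{Example}

\begin{Theorem}
\label{thm:independence}
Consider the statement that all algebras have flat covers in every
variety which satisfies {\rm (K)}.  It follows from a proper class of
strongly compact cardinals, and it implies a proper class of weakly
compact cardinals.

In particular, it is independent of ZFC, provided that ZFC is
consistent with a proper class of strongly compact cardinals.
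\end{Theorem}

\begin{proof}
The first implication is part of Theorem \ref{thm:criterion}.  The
second follows from Proposition \ref{pro:K} and Theorem
\ref{thm:semilattices}.  Finally, if ZFC is consistent, then it is
consistent with the absence of inaccessible cardinals.
\end{proof}

We end with semimodules.  Semirings have a unit and an absorbing zero,
and the left semimodules over a semiring form a variety.  Semilattices
are the semimodules over the Boolean semiring $\BB = \{ 0,1 \}$, in
which $1 + 1 = 1$.  The following lemma is well known.

\begin{Lemma}
\label{lem:Boolean}
If a commutative semiring $S$ is not a ring, then there is a
homomorphism $S \rightarrow \BB$.
\end{Lemma}

\begin{proof}
Call an ideal {\em strong} if it contains $a$ and $b$ whenever it
contains $a + b$.  The elements with an additive inverse form a proper
strong ideal.  By Zorn's lemma, there is a maximal proper strong ideal
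$M$.

For $a \notin M$, the additive summands of the elements of $M + Sa$
form a larger strong ideal, so $1$ is one of them.  Multiplying two
such expressions shows that if $a,b \notin M$, then $1$ is a summand
of an element of $M + Sab$.  Hence $ab \notin M$.  The characteristic
function of $S \setminus M$ is therefore a homomorphism.
\end{proof}

\begin{Theorem}
\label{thm:semirings}
Let $S$ be a semiring with a homomorphism to $\BB$.  If all
$S$-semimodules have flat precovers, then there is a proper class of
weakly compact cardinals.

Consequently, if the weakly compact cardinals are bounded, then all
semimodules over a commutative semiring have flat covers if and only
if the semiring is a ring.
\end{Theorem}

\begin{proof}
Restriction of scalars along $S \rightarrow \BB$ has the left adjoint
$\BB \otimes_S -$.  The adjoint preserves colimits and finitely
generated free objects, so it preserves flatness.

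Each Boolean algebra $B$, viewed as a semilattice, has the form $\BB
\otimes_S F$ with $F$ flat.  To construct $F$, assign to each finite
subalgebra of $B$ the free $S$-semimodule on its atoms.  Let an
inclusion of subalgebras send an atom to the sum of the atoms below
it, and take the directed colimit.

Let $P \rightarrow X_{\lambda}$ be a flat precover of $X_{\lambda}$ as
an $S$-semimodule.  A homomorphism $B \rightarrow X_{\lambda}$
corresponds to a homomorphism $F \rightarrow X_{\lambda}$, which
factors through $P$.  So $B \rightarrow X_{\lambda}$ factors through
the induced map $\BB \otimes_S P \rightarrow X_{\lambda}$, whose
domain is distributive.  Theorem \ref{thm:lower} gives a weakly
compact cardinal above $\lambda$.

For the last statement, combine this with Lemma \ref{lem:Boolean} and
the existence of flat covers over rings \cite{BBE}.
\end{proof}

\end{document}
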